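\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lin}{span}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[A short approach to Nevanlinna-Pick problems]
{A short approach to Nevanlinna-Pick problems and their linear pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
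\subjclass{Primary 47A57, 47B36; Secondary 30E05, 41A21.}
\keywords{Nevanlinna-Pick problem, linear pencil, maximal symmetric operator,
multipoint Pad\'e approximants.}

\begin{abstract}
A multipoint Schur algorithm attaches a tridiagonal linear pencil $H-\lambda J$ to a
Nevanlinna-Pick problem in the class $\bR_0$. Derevyagin stated that the problem is
determinate iff $A=J^{-1/2}HJ^{-1/2}$ is self-adjoint, and that the multipoint diagonal
Pad\'e approximants of a determinate problem converge. We give a short proof of the
convergence theorem in its full generality. The self-adjointness criterion turns out to be
false in both directions. We prove, also briefly, that the problem is determinate iff $A$ is
maximal symmetric and $\|J^{-1/2}e_0\|=1$, and we find exactly the data for which the
original criterion is valid.
\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems link the Hamburger moment problem to operator theory and to rational
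approximation. The problem is determinate precisely when its Jacobi matrix generates a
self-adjoint operator, and in that case the diagonal Pad\'e approximants at infinity converge
off the real line (see~\cite{A}, \cite{S98}). This paper is about their counterparts for
interpolation at finite points.

For a finite positive Borel measure $\rho$ on $\dR$ we write
\[
\f_\rho(\lambda)=\int_{\dR}\frac{d\rho(t)}{t-\lambda},\quad \lambda\in\dC\setminus\dR .
\]
The transforms of probability measures form the class $\bR_0$. Throughout, we fix a function
$\f=\f_\sigma\in\bR_0$ and distinct points $z_0,z_1,\dots$ of the upper half plane $\dC_+$,
and we put $w_k=\f(z_k)$.

\medskip
\noindent{\bf Nevanlinna-Pick problem.} Decide whether $\f$ is the only function in $\bR_0$
that takes the value $w_k$ at $z_k$ for every $k$.
\medskip

If it is, the problem is \emph{determinate}. A finite positive measure $\rho$ of any mass will
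be called \emph{interpolating} if $\f_\rho(z_k)=w_k$ for all $k$.

\begin{definition}
Let $P\not\equiv0$ and $Q$ be polynomials with $\deg P\le n$ and $\deg Q\le n-1$. If $P\f+Q$
is zero at $z_k$ and $\overline z_k$ for all $k<n$, then $-Q/P$ is called the $n$th
multipoint diagonal Pad\'e approximant of $\f$.
\end{definition}

When $\sigma$ has infinite support, the algorithm of~\cite{DZ}, \cite{D} turns the data into a
pencil $H-\lambda J$ of tridiagonal matrices, and hence into a closed symmetric operator
$A=J^{-1/2}HJ^{-1/2}$ in $\ell^2$ (see also~\cite{BDZ} and the survey~\cite{D26}).
The main result of Derevyagin's paper~\cite{D} has two parts.
\begin{enumerate}
\item[(I)] The problem is determinate iff $A$ is self-adjoint \cite[Theorem~7.6]{D}.
\item[(II)] If the problem is determinate, then all the multipoint diagonal Pad\'e
approximants exist and converge to $\f$ locally uniformly in $\dC\setminus\dR$
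\cite[Theorem~8.2]{D}.
\end{enumerate}
There, (I) is derived by means of polynomials of the first and second kinds, a
Christoffel-Darboux formula, Weyl circles and a description of $A^*$. Then (II) is deduced
from (I) by resolvent convergence.

Our aim is to do without these tools. We prove (II) exactly as stated, and independently
of~(I). Statement (I) cannot be proved as stated, because both of its implications fail
already for $\f(\lambda)=-1/(\lambda+i)$, $\lambda\in\dC_+$ (Examples~\ref{ex1}
and~\ref{ex2}). We are not aware of an earlier correction. In its place we prove that
\[
\text{the problem is determinate}\iff
A\text{ is maximal symmetric and }\|J^{-1/2}e_0\|=1,
\]
and we obtain (I) itself in every case in which it is true.

Two observations make the proofs short. First, a geometric mean shows that a determinate
problem has no interpolating measure of mass less than one. Together with Helly's theorem,
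this gives (II). Second, the equation $(H-\lambda J)u=e_0$ is solved by an explicit product,
which terminates when $\lambda=\overline z_k$. This identifies $A$ with the operator model of
Sz.-Nagy and Kor\'anyi~\cite{SK}. No result of~\cite{D} is used.

Section~2 contains the geometric mean argument and the Schur algorithm. The operator $A$ is
constructed in Section~3, and the determinacy criterion is proved in Section~4. Section~5,
which needs only Lemma~\ref{mass}, contains the proof of (II). In Section~6 we give the
counterexamples and determine when (I) holds.

\section{The multipoint Schur algorithm}

By a Nevanlinna function we mean a holomorphic function on $\dC_+$ with nonnegative imaginary
part. We use two classical facts \cite[Chapter~III]{A}. A Nevanlinna function $\psi$ belongs
to $\bR_0$ iff $iy\psi(iy)\to-1$ as $y\to+\infty$. A Nevanlinna function $F$ with
$F(iy)=o(y)$ has the form
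\begin{equation}\label{nev}
F(\lambda)=\alpha+\int_{\dR}\Big(\frac1{t-\lambda}-\frac t{1+t^2}\Big)d\mu(t),
\quad \alpha\in\dR,\quad \mu\ge0,\quad \int_{\dR}\frac{d\mu(t)}{1+t^2}<\infty .
\end{equation}

For a measure $\rho$ with $0<\rho(\dR)\le1$, put $F_\rho(\lambda)=-1/\f_\rho(\lambda)-\lambda$.
The Cauchy-Schwarz inequality gives $|\f_\rho(\lambda)|^2\le\Im\f_\rho(\lambda)/\Im\lambda$,
so $F_\rho$ is a Nevanlinna function. Moreover,
\[
F_\rho(iy)/(iy)\to 1/\rho(\dR)-1,\quad y\to+\infty .
\]
Thus $F_\rho(iy)=O(y)$, and $F_\sigma(iy)=o(y)$. Conversely, $-1/(\lambda+F)\in\bR_0$ for
every Nevanlinna function $F$ with $F(iy)=o(y)$.

\begin{lemma}\label{mass}
If the problem is determinate, then $\sigma$ is the only interpolating measure of mass at
most one.
\end{lemma}
\begin{proof}
Let $\rho$ be such a measure. Then $\rho\ne0$ since $w_0\ne0$, and $F_\rho(z_k)=F_\sigma(z_k)$
for all $k$. If $F_\sigma(z_0)$ is real, then both functions equal this constant by the open
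mapping theorem. Otherwise both map $\dC_+$ into $\dC_+$, and so does
\[
G=\sqrt{F_\sigma}\,\sqrt{F_\rho}\qquad\text{(principal branches)}.
\]
We have $G(z_k)=F_\sigma(z_k)$ and $G(iy)=o(y)$. Hence $-1/(\lambda+G)$ is a solution of the
problem in $\bR_0$. Determinacy gives $G=F_\sigma$, so $F_\rho=F_\sigma$ and $\rho=\sigma$.
\end{proof}

In the rest of the paper, except for Theorem~\ref{pade}, we assume that $\sigma$ has infinite
support. This is the setting in which the pencil is defined in~\cite{D}.

\begin{proposition}[cf. \cite{DZ}, \cite{D}]\label{schur}
There are unique numbers $a_j\in\dR$, $b_j>0$ and functions $\f_j\in\bR_0$, $j\ge0$, such
that $\f_0=\f$ and
\begin{equation}\label{step}
-\frac1{\f_j(\lambda)}=(1+b_j^2)\lambda-a_j
+b_j^2(\lambda-z_j)(\lambda-\overline z_j)\f_{j+1}(\lambda),\quad\lambda\in\dC\setminus\dR .
\end{equation}
\end{proposition}
\begin{proof}
Suppose that $\f_j\in\bR_0$ is given and that its measure has infinite support. Represent
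$F=-1/\f_j-\lambda$ by~\eqref{nev}. Then $\mu$ has infinite support, for otherwise $\f_j$
would be a real rational function. Put $q(t)=(t-z_j)(t-\overline z_j)$ and
$b_j^2=\int d\mu/q$. Inserting
\[
\frac1{t-\lambda}=\frac{\lambda+t-2\Re z_j}{q(t)}+\frac{q(\lambda)}{q(t)(t-\lambda)}
\]
into~\eqref{nev}, we get~\eqref{step} with a real $a_j$, where $\f_{j+1}$ is the transform of
the probability measure $d\mu/(b_j^2q)$. This measure again has infinite support. Setting
$\lambda=z_j$ in~\eqref{step} determines $a_j$ and $b_j$, and hence $\f_{j+1}$.
\end{proof}

\section{The linear pencil and its symmetric operator}

The pencil of~\cite{D} is formed by the matrices
\[
H=\begin{pmatrix}
a_0&z_0b_0&&\\ \overline z_0b_0&a_1&z_1b_1&\\ &\overline z_1b_1&a_2&\ddots\\ &&\ddots&\ddots
\end{pmatrix},\quad
J=\begin{pmatrix}
1+b_0^2&b_0&&\\ b_0&1+b_1^2&b_1&\\ &b_1&1+b_2^2&\ddots\\ &&\ddots&\ddots
\end{pmatrix}.
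\]
Let $e_0,e_1,\dots$ be the standard basis of $\ell^2$ and let $\ell_0$ be its linear span.
The closure of $J|_{\ell_0}$ is also denoted by $J$. For any sequence $x$ put
$(Lx)_j=x_j+b_{j-1}x_{j-1}$, where $b_{-1}=0$. Then $(Jx)_j=(Lx)_j+b_j(Lx)_{j+1}$, and
$(Jx,x)=\|Lx\|^2$ for $x\in\ell_0$. Finally, let
\[
\beta_0=1,\qquad \beta_j=(-1)^jb_0\cdots b_{j-1},\quad j\ge1 .
\]
The first proposition shows that $J^{-1/2}HJ^{-1/2}$ makes sense.

\begin{proposition}\label{J}
The operator $J$ is self-adjoint, nonnegative and injective. The space
$\cF=J^{1/2}\ell_0$ is dense, and $\ell_0\subset\dom J^{-1/2}$. The vector $g=J^{-1/2}e_0$
satisfies
\begin{equation}\label{norm}
\|g\|^2=1-\Big(\sum_{j=0}^\infty\beta_j^{-2}\Big)^{-1}\le1 ,
\end{equation}
where $1/\infty=0$.
\end{proposition}
\begin{proof}
For $\varepsilon\ge0$ let $p$ be the real sequence with $Jp=-\varepsilon p$ and $p_0=1$, and
let $s=Lp$. Since $p_{j+1}=s_{j+1}-b_jp_j$ and $b_js_{j+1}=-s_j-\varepsilon p_j$, we have
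\[
p_{j+1}s_{j+1}-s_{j+1}^2=p_js_j+\varepsilon p_j^2 .
\]
By induction, $p_js_j\ge1$. The left-hand side is at most $p_{j+1}^2/4$, so $p\notin\ell^2$.
Hence $\ker J^*=\ker(J^*+1)=\{0\}$, and the nonnegative closed operator $J$ is self-adjoint
and injective. The space $\ell_0$ is a core for $J$ and therefore for $J^{1/2}$. As
$\ran J^{1/2}$ is dense, so is $\cF$.

Now let $x\in\ell_0$ and $s=Lx$. Then $\|J^{1/2}x\|=\|s\|$ and
$x_n=\beta_n\sum_{j\le n}s_j/\beta_j$. Thus $x_0=s_0$, and $s$ runs through all finite
sequences with $\sum s_j/\beta_j=0$. Among such unit vectors supported in $\{0,\dots,n\}$,
the maximum of $|s_0|^2$ is $1-(\sum_{j\le n}\beta_j^{-2})^{-1}$, as one sees by projecting
$e_0$ onto this hyperplane. So the functional $J^{1/2}x\mapsto x_0$ is bounded on $\cF$, and
the vector $g$ representing it satisfies~\eqref{norm}. The equality $(J^{1/2}x,g)=(x,e_0)$
on the core $\ell_0$ means that $J^{1/2}g=e_0$. Finally,
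$b_je_{j+1}=Je_j-(1+b_j^2)e_j-b_{j-1}e_{j-1}$ shows by induction that every $e_j$ lies in
$\ran J^{1/2}$.
\end{proof}

\begin{remark}
Formula~\eqref{norm} is the classical value of the continued fraction generated by $J$
(cf.~\cite{Wall}). The proof above is the variational form of that evaluation.
\end{remark}

As in~\cite{D}, we let $A$ be the closure of the operator $J^{1/2}x\mapsto J^{-1/2}Hx$,
$x\in\ell_0$. It is symmetric, because $(AJ^{1/2}x,J^{1/2}x')=(Hx,x')$. Everything else we
need to know about $A$ comes from the following lemma.

\begin{lemma}\label{basis}
The core $\cF$ has an algebraic basis $v_0,v_1,\dots$ such that
\begin{equation}\label{v}
(A-\overline z_k)v_k=g,\qquad (v_k,g)=\overline w_k .
\end{equation}
Moreover, $\lin\{v_k\}_{k<n}=\lin\{J^{1/2}e_k\}_{k<n}$ for every $n$.
\end{lemma}
\begin{proof}
For $\lambda\in\dC_-$ define a sequence $u$ by
\[
u_0=\f_0(\lambda),\qquad u_{j+1}=b_j(\lambda-\overline z_j)\f_{j+1}(\lambda)u_j .
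\]
Multiplying~\eqref{step} by $-u_j$, we obtain
\[
\big(a_j-\lambda(1+b_j^2)\big)u_j+b_j(z_j-\lambda)u_{j+1}=u_j/\f_j(\lambda).
\]
The right-hand side equals $1$ for $j=0$ and $b_{j-1}(\lambda-\overline z_{j-1})u_{j-1}$ for
$j\ge1$. In other words, $(H-\lambda J)u=e_0$. Take $\lambda=\overline z_k$. The nodes are
distinct and no $\f_j$ vanishes in $\dC_-$, so $u_k\ne0$, while $u_j=0$ for $j>k$. The
vectors $v_k=J^{1/2}u$ have all the required properties, since
$(v_k,g)=u_0=\f(\overline z_k)$.
\end{proof}

Recall the elements of von Neumann's theory \cite{AG}. For nonreal $\lambda$ the space
$\ran(A-\lambda)$ is closed, and its codimension is constant in each of $\dC_+$ and $\dC_-$.
These two codimensions are the deficiency indices. The operator is self-adjoint iff both
vanish, and it is \emph{maximal symmetric}, that is, it has no proper symmetric extension,
iff at least one vanishes. Equal indices guarantee a self-adjoint extension, and equal
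nonzero indices guarantee more than one.

By~\eqref{v}, $(A-\lambda)v_k=g+(\overline z_k-\lambda)v_k$. Therefore
\begin{equation}\label{codim}
\ran(A-\lambda)+\dC g=\ell^2,\qquad
\lambda\notin\dR\cup\{\overline z_0,\overline z_1,\dots\},
\end{equation}
as the left-hand side is closed and contains $\cF$. In particular, both indices of $A$ are
at most one.

\section{Determinacy of Nevanlinna-Pick problems}

Put $r_k(t)=1/(t-\overline z_k)$, so that $tr_k=1+\overline z_kr_k$. We write $T$ for the
self-adjoint operator of multiplication by $t$ in an $L^2$ space on $\dR$.

\begin{proposition}\label{iso}
For each interpolating measure $\rho$ there is an isometry $V:\ell^2\to L^2(\rho)$ such that
\[
Vv_k=r_k,\qquad V^*1=g,\qquad V^*TV=A\ \text{ on }\cF .
\]
If $\rho(\dR)=\|g\|^2$, then also $Vg=1$ and $VA\subset TV$.
\end{proposition}
\begin{proof}
The equality $(Av_j,v_k)=(v_j,Av_k)$ and~\eqref{v} give
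\[
(v_j,v_k)=\frac{\overline w_j-w_k}{\overline z_j-z_k}=\int_\dR r_j\overline r_k\,d\rho .
\]
So $v_k\mapsto r_k$ extends to an isometry $V$. From $(Vv_k,1)=\overline w_k=(v_k,g)$ we get
$V^*1=g$, and then $V^*Tr_k=g+\overline z_kv_k=Av_k$. Next,
$\|1-Vg\|^2=\rho(\dR)-\|g\|^2$. If this is zero, then $VAv_k=1+\overline z_kr_k=TVv_k$, and
$VA\subset TV$ follows by taking the closure.
\end{proof}

\begin{theorem}\label{main}
The Nevanlinna-Pick problem is determinate iff $\|g\|=1$ and $A$ is maximal symmetric. In
this case
\begin{equation}\label{res}
\f(\lambda)=\big((A-\lambda)^{-1}g,g\big)
\end{equation}
in each of the half planes $\dC_\pm$ in which $A-\lambda$ is onto. In all other cases there
are infinitely many solutions.
\end{theorem}
\begin{proof}
Let $\|g\|=1$ and let $A-\lambda$ be onto for all $\lambda$ in one of the half planes. Put
$x=(A-\lambda)^{-1}g$. For any interpolating probability measure $\rho$,
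Proposition~\ref{iso} gives $(t-\lambda)Vx=Vg=1$. Hence $\f_\rho(\lambda)=(Vx,Vg)=(x,g)$.
This does not depend on $\rho$, which proves determinacy and~\eqref{res}.

Conversely, let the problem be determinate. Let $\widetilde A$ be any self-adjoint extension
of $A$, possibly in a larger Hilbert space. One exists, since $A\oplus(-A)$ has equal
indices. By~\eqref{v}, $v_k=r_k(\widetilde A)g$, and the spectral measure of $g$ with respect
to $\widetilde A$ is interpolating. Its mass is $\|g\|^2\le1$, so it equals $\sigma$ by
Lemma~\ref{mass}. Thus $\|g\|=1$ and
\[
\big((\widetilde A-i)^{-1}v_j,v_k\big)=\int_\dR\frac{r_j\overline r_k}{t-i}\,d\sigma .
\]
The right-hand side does not depend on $\widetilde A$, so $A$ has at most one self-adjoint
extension within $\ell^2$. Hence its indices are not $(1,1)$, and $A$ is maximal.

The last assertion holds because the set of solutions is convex.
\end{proof}

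\begin{remark}
Realizing the Pick matrix as a Gram matrix, and obtaining solutions from self-adjoint
extensions, is the method of~\cite{SK}. For the moment problem, compare
\cite[Section~2]{S98}. The closest earlier criterion is that of Zagorodnyuk~\cite{Z}, who
showed by means of generalized resolvents that a problem in the Carath\'eodory class is
determinate iff one defect number of a model isometry is zero. In $\bR_0$ the mass is
prescribed as well, and Lemma~\ref{mass} is what handles this constraint. Vectors
satisfying~\eqref{v} occur in \cite[Lemma~7.2]{D}, where they are built from polynomials of
the first and second kinds. Criteria of other types can be found in~\cite{Bul}, \cite{Dyu},
\cite{G}.
\end{remark}

\section{Convergence of the Pad\'e approximants}

We now prove (II). Here $\sigma$ is an arbitrary probability measure.

\begin{theorem}\label{pade}
For every $n\ge1$, the $n$th multipoint diagonal Pad\'e approximant $m_n$ of $\f$ exists and
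is unique. If the problem is determinate, then $m_n\to\f$ locally uniformly in
$\dC\setminus\dR$.
\end{theorem}
\begin{proof}
Let $\Pi_n$ be the orthogonal projection of $L^2(\sigma)$ onto $\cR_n=\lin\{r_k\}_{k<n}$.
The operator $T_n=\Pi_nT|_{\cR_n}$ is Hermitian, so
\[
m_n(\lambda):=\big((T_n-\lambda)^{-1}\Pi_n1,\Pi_n1\big)=\f_{\sigma_n}(\lambda),
\]
where $\sigma_n$ consists of at most $n$ atoms and has mass $\|\Pi_n1\|^2\le1$. For $k<n$ we
have $(T_n-\overline z_k)r_k=\Pi_n1$, whence $m_n(\overline z_k)=(r_k,1)=\overline w_k$ and,
by symmetry, $m_n(z_k)=w_k$. Thus $m_n=-Q_n/P_n$ is an $n$th approximant. If $-Q/P$ is
another one, then $PQ_n-P_nQ$ has degree less than $2n$ and has $2n$ zeros, so $-Q/P=m_n$.

By Helly's theorem, every subsequence of $\{\sigma_n\}$ has a further subsequence that
converges vaguely to a measure $\rho$ of mass at most one. Along it $m_n\to\f_\rho$
pointwise, and the convergence is locally uniform since $|m_n(\lambda)|\le1/|\Im\lambda|$.
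In particular, $\rho$ is interpolating. In the determinate case Lemma~\ref{mass} gives
$\rho=\sigma$, so the whole sequence converges to $\f$.
\end{proof}

\begin{remark}
Let $\sigma$ have infinite support. By Lemma~\ref{basis} and Proposition~\ref{iso}, the
functions $f_j=VJ^{1/2}e_j$, $j<n$, form a basis of $\cR_n$, with $(f_j,f_k)=(Je_j,e_k)$,
$(Tf_j,f_k)=(He_j,e_k)$ and $(1,f_k)=(e_0,e_k)$. So we also recover the formula
$m_n(\lambda)=((H_n-\lambda J_n)^{-1}e_0,e_0)$ of~\cite{D}, where $H_n$ and $J_n$ are the
leading $n\times n$ blocks.
\end{remark}

\begin{remark}
The measures $\sigma_n$ are rational Gauss quadratures, and compactness arguments of this
kind are classical (see~\cite{A}, and~\cite{GL} for multipoint approximants). The difficulty
in the present setting is that mass may escape to infinity, so that a limit function need
not lie in $\bR_0$. Lemma~\ref{mass} excludes this. The stability of the Nevanlinna class
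under geometric means is of course well known.
\end{remark}

\section{The role of self-adjointness}

It remains to compare Theorem~\ref{main} with (I). The comparison involves the Blaschke
condition
\begin{equation}\label{bl}
\sum_{k=0}^\infty\frac{\Im z_k}{|z_k+i|^2}<\infty .
\end{equation}
It holds iff some bounded holomorphic function $B\not\equiv0$ on $\dC_+$ vanishes at all the
nodes. For $\lambda\in\dC_+\setminus\{z_k\}$, the product
$\prod_k|\lambda-z_k|/|\lambda-\overline z_k|$ is positive if~\eqref{bl} holds and zero
otherwise \cite[Chapter~II]{G}. If~\eqref{bl} fails, the problem is determinate: for any
solution $\psi$, the function $(\f+i)^{-1}-(\psi+i)^{-1}$ is bounded and vanishes at the
nodes.

In both examples below $d\sigma=dt/(\pi(1+t^2))$, so that $\f(\lambda)=-1/(\lambda+i)$ in
$\dC_+$. The nodes are $z_k=i\eta_k$ with $\eta_k\downarrow0$. They accumulate only on $\dR$,
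as required in~\cite{D}. With $\eta_{-1}=1$, the identity
\[
\lambda+i\eta_{j-1}=\Big(1+\frac{\eta_{j-1}}{\eta_j}\Big)\lambda
-\frac{\eta_{j-1}}{\eta_j}\cdot\frac{\lambda^2+\eta_j^2}{\lambda+i\eta_j}
\]
is~\eqref{step} for $\f_j(\lambda)=-1/(\lambda+i\eta_{j-1})$, $\lambda\in\dC_+$. Hence
$a_j=0$, $b_j^2=\eta_{j-1}/\eta_j$ and $\beta_{j+1}^{-2}=\eta_j$.

\begin{example}[self-adjoint but indeterminate]\label{ex1}
Let $\eta_k=2^{-k-1}$. Then $b_j=\sqrt2$, so $H$ is bounded and $J\ge3-2\sqrt2>0$. Hence $A$
is bounded and self-adjoint. On the other hand, \eqref{bl} holds. If $B$ is the Blaschke
product with zeros $z_k$, then all the functions
\[
-\frac1{\lambda+i+\varepsilon B(\lambda)},\qquad|\varepsilon|\le1,
\]
lie in $\bR_0$ and solve the problem. Here $\|g\|^2=1/2$.
\end{example}

\begin{example}[determinate but not self-adjoint]\label{ex2}
Let $\eta_k=1/(k+1)$. Then~\eqref{bl} fails, so the problem is determinate.
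By~\eqref{norm}, $\|g\|=1$. Since $\overline w_k=-1/(\overline z_k-i)$, \eqref{v} gives
\[
\big((A-i)v_k,g\big)=1+(\overline z_k-i)\overline w_k=0\quad\text{for all }k .
\]
Thus $g$ is orthogonal to $\ran(A-i)$, and $A$ is not self-adjoint.
\end{example}

The next two propositions show that these are the only ways in which (I) can fail. From now
on, $V$ is the isometry of Proposition~\ref{iso} for $\rho=\sigma$.

\begin{proposition}\label{small}
If $\|g\|<1$, then $A$ is self-adjoint.
\end{proposition}
\begin{proof}
The function $h=1-Vg$ is nonzero and orthogonal to $\ran V$. Fix a nonreal
$\lambda\notin\{\overline z_k\}$ and take $x_n\in\cF$ with $x_n\to g$. Since
$r_k(t)=r_k(\lambda)-(t-\lambda)r_k(\lambda)r_k(t)$, we can write
\begin{equation}\label{div}
1-Vx_n=c_n+(t-\lambda)Vx_n',\qquad c_n\in\dC,\quad x_n'\in\cF .
\end{equation}
Divide by $t-\lambda$ and take the inner product with $h$. This yields
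\[
c_n\int_\dR\frac{\overline h\,d\sigma}{t-\lambda}\to\int_\dR\frac{|h|^2d\sigma}{t-\lambda}.
\]
The limit has nonzero imaginary part, so $c_n\to c\ne0$. Applying $V^*$ to~\eqref{div}, we
get $(A-\lambda)x_n'=g-x_n-c_ng\to-cg$. Hence $g\in\ran(A-\lambda)$, and $A-\lambda$ is onto
by~\eqref{codim}. This holds for points $\lambda$ in both half planes.
\end{proof}

\begin{proposition}\label{indices}
Let $\|g\|=1$. If~\eqref{bl} holds, then the deficiency indices of $A$ are equal.
If~\eqref{bl} fails, then $A-\lambda$ is onto for $\lambda\in\dC_-$.
\end{proposition}
\begin{proof}
Let $\lambda$ be nonreal and different from all $z_k$ and $\overline z_k$. Let
$d_n(\lambda)\le1$ be the distance from $g$ to $(A-\lambda)\lin\{v_k\}_{k<n}$.
By~\eqref{codim}, $A-\lambda$ is onto iff $d_n(\lambda)\to0$.

Put $\omega_n(t)=\prod_{k<n}(t-\overline z_k)$. For $x\in\lin\{v_k\}_{k<n}$, the functions
$V(g-(A-\lambda)x)=1-(t-\lambda)Vx$ are exactly the quotients $q/\omega_n$ in which $q$ is a
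polynomial with $\deg q\le n$ and $q(\lambda)=\omega_n(\lambda)$. Therefore
\[
d_n(\lambda)=|\omega_n(\lambda)|\,
\min\big\{\|q/\omega_n\|_{L^2(\sigma)}:\ \deg q\le n,\ q(\lambda)=1\big\}.
\]
Conjugating the coefficients of $q$ shows that the minimum is the same for $\lambda$ and
$\overline\lambda$. Thus
\begin{equation}\label{dist}
d_n(\overline\lambda)=d_n(\lambda)\prod_{k<n}
\left|\frac{\lambda-z_k}{\lambda-\overline z_k}\right| .
\end{equation}
Both assertions follow on taking $\lambda\in\dC_+$ and letting $n\to\infty$.
\end{proof}

Let $\sigma'$ be the density of the absolutely continuous part of $\sigma$, and let
$\mathcal H$ be the closed span in $L^2(\sigma)$ of the functions $(t-\lambda)^{-1}$,
$\lambda\in\dC_-$. Equivalently, $\mathcal H$ is the closure of the polynomials in
$(t-i)/(t+i)$. The Szeg\H o-Kolmogorov-Krein theorem (see \cite[Chapter~IV]{G} and
\cite[Chapters~1--2]{S05}), transferred from the circle to the line, states that
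$\mathcal H=L^2(\sigma)$ iff
\begin{equation}\label{sz}
\int_\dR\frac{\log\sigma'(t)}{1+t^2}\,dt=-\infty .
\end{equation}
We need it only for the last assertion below.

\begin{theorem}\label{sharp}
Exactly one of the following cases occurs.
\begin{enumerate}
\item[i)] $\sum\beta_j^{-2}<\infty$. Then $A$ is self-adjoint and the problem is
indeterminate.
\item[ii)] $\sum\beta_j^{-2}=\infty$ and~\eqref{bl} holds. Then the problem is determinate iff
$A$ is self-adjoint.
\item[iii)] Condition~\eqref{bl} fails. Then the problem is determinate, and $A$ is
self-adjoint iff~\eqref{sz} holds.
\end{enumerate}
Consequently, {\rm(I)} is true in case {\rm ii)}, and in case {\rm iii)} under
condition~\eqref{sz}, and in no other case.
\end{theorem}
\begin{proof}
In view of~\eqref{norm} and Theorem~\ref{main}, i) follows from Proposition~\ref{small} and
ii) from Proposition~\ref{indices}.

In case iii) the problem is determinate, so $\|g\|=1$ and $A$ is maximal. In particular, i)
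and iii) exclude each other. Whenever $A-\lambda$ is onto, $\ran V$ contains
$V(A-\lambda)^{-1}g=(t-\lambda)^{-1}$. Hence $\ran V=\mathcal H$, by
Proposition~\ref{indices} and because $r_k\in\mathcal H$. If $A$ is self-adjoint, then
$\ran V$ contains $(t-\lambda)^{-1}$ for all nonreal $\lambda$, so $\ran V=L^2(\sigma)$ by the
Stieltjes inversion formula. Conversely, if $V$ is onto, then $V^*TV$ is a self-adjoint
extension of the maximal operator $A$ and so equals $A$. Thus $A$ is self-adjoint iff
$\mathcal H=L^2(\sigma)$.
\end{proof}

\begin{remark}
The two exceptional cases correspond to two steps in~\cite{D}. Formula (3.11) there asserts
that $(J_n^{-1}e_0,e_0)\to1$, whereas the limit is the number~\eqref{norm}. The equality of
the deficiency indices in \cite[Proposition~6.1]{D} rests on formula (5.3) there for the
radius of a Weyl circle, which lacks a partial Blaschke product like the one in~\eqref{dist}.
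\end{remark}

\end{document}
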